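\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thrm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\title[Smoothability on Double Points and 4-Regular Triples]{Smoothability on Double Points of Surfaces and of 4-Regular Commuting Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
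Over an algebraically closed field of characteristic zero, a $k[x,y,z]$-module of any finite length is shown to be smoothable if it is generated by two elements over $k[x,y]$, or by four elements over $k[x]$. Hence every finite subscheme of a smooth threefold lying on a surface of multiplicity at most two is smoothable. Moreover, all Hilbert schemes of points of a normal surface with only double points are irreducible. Both consequences fail in multiplicity three. The main tool is a lower bound for the dimension of a component of the variety of commuting triples on which smoothability first fails.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert scheme $\Hilb^n(S)$ of a smooth connected surface $S$ is irreducible for every $n$ \cite{fogarty}. In particular, a finite subscheme of a smooth threefold is a limit of reduced subschemes as soon as it lies on a smooth surface. Without such a condition this is false: $\Hilb^n(\A^3)$ is reducible for $n\geq 78$ \cite{iarrobino84}.

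It is natural to ask how singular the surface may be. If $S$ has only du Val singularities, then $\Hilb^n(S)$ is still irreducible \cite{cggs}, \cite{zheng}. If $S\subset\A^3$ has a point of multiplicity at least five, then $\Hilb^n(S)$ is reducible for some $n$ \cite{graffeolella}. The problem list \cite{jelisiejew} asks, in its section on singular surfaces, whether reducibility occurs for every normal singularity that is not du Val.

There is a parallel question for commuting matrices. Every commuting pair of $n\times n$ matrices is a limit of simultaneously diagonalizable pairs \cite{mt}. For triples, this holds if $n\leq 10$ \cite{sivic3}, has been announced for $n=11$, and fails if $n\geq 29$; see \cite{ho} and the account in \cite{js}. Results valid for all $n$ are known when one of the matrices is \emph{$r$-regular}, meaning that its eigenspaces have dimension at most $r$. The case $r=1$ follows from the result for pairs, the case $r=2$ is due to Neubauer and Sethuraman \cite{ns}, and the case $r=3$ to \v{S}ivic \cite{sivic2}, following \cite{ss}. The case $r=4$ appears to have remained open.

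This paper determines the largest multiplicity for which the statements about smooth surfaces always survive, and it settles the case $r=4$.

\subsection*{Structure of the paper}

Section \ref{secbound} bounds from below the dimension of a component of the variety of commuting triples on which smoothability fails for the first time. Section \ref{secsmooth} gives two upper bounds that contradict it.

\begin{thrm}[Thm.\ \ref{twogen} \& Thm.\ \ref{fourreg} below]\label{main1}
Let $X,Y,Z$ be commuting $n\times n$ matrices over an algebraically closed field $k$ of characteristic zero. Suppose that
\begin{enumerate}
\item $k^n$ is generated by two vectors over $k[X,Y]$, or
\item $X$ is $4$-regular.
\end{enumerate}
Then $(X,Y,Z)$ is a limit of simultaneously diagonalizable triples.
\end{thrm}

Section \ref{sechilb} derives two geometric consequences and shows that they are sharp.

\begin{thrm}[Cor.\ \ref{doublesmooth} \& Prop.\ \ref{triple} below]\label{main2}
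Let $\Gamma$ be a finite subscheme of a smooth threefold. If at each point of $\Gamma$ its ideal contains an element of order at most $2$, then $\Gamma$ is smoothable. This is false with $3$ in place of $2$.
\end{thrm}

\begin{thrm}[Thm.\ \ref{surfaces} \& Prop.\ \ref{triple} below]\label{main3}
Let $S$ be an integral quasi-projective surface whose complete local rings at closed points have the form $k[[x,y,z]]/(f)$ with $\ord f\leq 2$. Then $\Hilb^n(S)$ is irreducible of dimension $2n$ for every $n$. This is false with $3$ in place of $2$, even for normal $S$.
\end{thrm}

Theorem \ref{main3} applies to every integral double plane $z^2=g(x,y)$, however singular the branch curve is. So every normal double point that is not du Val gives a negative answer to the question from \cite{jelisiejew}.

The number two in Theorem \ref{main1}(1) is optimal. No such claim is made for the number four in (2), and the smallest $n$ for which commuting triples form a reducible variety is not determined here.

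\subsection*{Notations and conventions}

The field $k$ is algebraically closed of characteristic zero, and limits refer to the Zariski topology. Write $\m=(x,y,z)\subset k[x,y,z]$ and $\n=(x,y)\subset R=k[x,y]$. Unless another ring is named, a module is a $k[x,y,z]$-module of finite length. For a module $M$ supported at the origin, $\soc M=(0:_M\m)$. All parameter spaces carry their reduced structure when dimensions are compared.

\section{Preliminaries}

\subsection{Commuting triples}

Let $C_n$ be the variety of commuting triples of $n\times n$ matrices. Its points are module structures on $k^n$. The closure $P_n$ of the simultaneously diagonalizable triples is an irreducible component of dimension $n^2+2n$. A module is \emph{smoothable} if it corresponds to a point of $P_n$. Direct sums and duals of smoothable modules are smoothable.

The triples equipped with a cyclic vector form a principal $\GL_n$-bundle over $\Hilb^n(\A^3)$. Those with triple in $P_n$ form an open subset of the irreducible variety $P_n\times k^n$. Hence $k[x,y,z]/I$ is smoothable as a module exactly when $I$ is a limit of radical ideals. See \cite{js} for this dictionary.

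\begin{thrm}[{\cite{sivic3}}]\label{small}
$C_n=P_n$ for $n\leq 10$.
\end{thrm}

\begin{lemma}\label{cyclic}
If $M$ or its dual is cyclic over $R$, then $M$ is smoothable.
\end{lemma}

\begin{proof}
In both cases $Z=g(X,Y)$ for a polynomial $g$. Approximate $(X,Y)$ by simultaneously diagonalizable pairs \cite{mt} and apply $g$.
\end{proof}

\subsection{Commuting nilpotent pairs}

A commuting nilpotent pair makes $k^n$ an $R$-module $M$. Its \emph{socle sequence} $d=(d_0,d_1,\dots)$ is defined by $d_0+\dots+d_i=\dim(0:_M\n^{i+1})$. Let $N_d$ be the set of pairs with socle sequence $d$, and put
\[
\sigma(d)=\sum_{i\geq0}d_i(d_i-d_{i+1})=\tfrac12d_0^2+\tfrac12\sum_{i\geq0}(d_i-d_{i+1})^2.
\]
The last sum is at least $|d_0-d_1|+d_1$, so
\begin{equation}\label{sigma}
\sigma(d)\geq\tfrac12d_0(d_0+1)+\max(0,d_1-d_0).
\end{equation}
The next lemma is a module version of the dimension formula for Hilbert--Samuel strata in the plane \cite{iarrobino77}.

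\begin{lemma}\label{pairs}
If $N_d$ is non-empty, it is irreducible of dimension $n^2-\sigma(d)$.
\end{lemma}

\begin{proof}
Use induction on $n$, and put $n'=n-d_0$ and $d'=(d_1,d_2,\dots)$. The common kernel of the pair varies in a Grassmannian of dimension $d_0n'$. Fix this kernel and a complement. The pair is then given by a quotient pair $(X',Y')\in N_{d'}$ and by $d_0$ pairs of row vectors $(\xi,\eta)$ with $\xi Y'=\eta X'$, subject to an open condition.

The cokernel of $(\xi,\eta)\mapsto\xi Y'-\eta X'$ is dual to $\ker X'\cap\ker Y'$, which has dimension $d_1$. So the solutions form a vector bundle of rank $n'+d_1$ on $N_{d'}$. Thus $N_d$ is irreducible of dimension
\[
d_0n'+n'^2-\sigma(d')+d_0(n'+d_1)=n^2-\sigma(d).\qedhere
\]
\end{proof}

\begin{thrm}[{\cite{el}}]\label{quot}
The scheme of length $j$ quotients of $k[[x,y]]^{\oplus r}$ is irreducible of dimension $rj-1$, for all $r,j\geq1$.
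\end{thrm}

\section{A lower bound for critical components}\label{secbound}

\begin{defi}
An irreducible component $W\neq P_n$ of $C_n$ is \emph{critical} if all proper quotients of its general module are smoothable.
\end{defi}

Critical components arise as follows. Let $\mathcal K$ be a class of modules that is closed under quotients and defines an open subset of every $C_n$. Suppose that $\mathcal K$ contains a non-smoothable module, and take one of minimal length. Then any component through it is critical and has its general point in $\mathcal K$.

Let $W$ be critical. Its general module is not smoothable. It is therefore indecomposable, and so supported at one point. Like every component, $W$ is stable under the connected group generated by conjugation and by affine changes of $(x,y,z)$. Hence $W\cong W_0\times\A^3$, where the set $W_0$ of nilpotent triples in $W$ is closed, irreducible and stable under $\GL_n\times\GL_3$. A general point of $W_0$ lies on no other component of $C_n$.

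Let $M$ be the module of such a point $(X,Y,Z)$. For a line $L\subset\soc M$, put $U_L=\{u\in M:\m u\subset L\}$. Define
\begin{equation}\label{invariants}
s=\dim\soc M,\qquad v=\min_L\dim(U_L/\soc M),\qquad \beta=2s+v-3.
\end{equation}

\begin{lemma}\label{socle}
One has $v\leq3$, $\dim(0:_M\m^2)\geq s+sv$ and $\dim\ker X\geq sv$.
\end{lemma}

\begin{proof}
Multiplication embeds $(0:_M\m^2)/\soc M$ into $\Hom(\m/\m^2,\soc M)$, and it sends $U_L/\soc M$ into $\Hom(\m/\m^2,L)$. This gives $v\leq3$. It also shows that for $\soc M=L_1\oplus\dots\oplus L_s$ the spaces $U_{L_i}/\soc M$ are independent, which is the second claim. Finally, $\ker X\cap U_{L_i}$ contains $\soc M$ and has codimension at most one in $U_{L_i}$. Hence $\dim\ker X\geq s+s(v-1)$.
\end{proof}

Dividing by a line in the socle is the classical induction step on surfaces, used for instance in \cite{el}. In three variables the equations of this step are dependent. The point is that a Koszul relation removes all but $\dim\soc(M/L)$ of the superfluous ones.

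\begin{prop}\label{lower}
If $W\subset C_n$ is critical, then
\[
\dim W_0\geq n^2+2n-4-\beta.
\]
\end{prop}

\begin{proof}
Choose $L$ attaining the minimum in \eqref{invariants}. Then $M/L$ is smoothable, and its socle has dimension $s'=s+v-1$. In a basis of $M$ starting with a generator of $L$, the triple $T=(X,Y,Z)$ belongs to the variety $\mathcal B$ of triples
\[
\begin{pmatrix}a_i&\xi_i\\0&A_i\end{pmatrix}_{i=1,2,3},\qquad a_i\in k,\quad \xi_i\in k^{n-1},\quad (A_1,A_2,A_3)\in P_{n-1}.
\]
This variety is irreducible of dimension $(n-1)^2+5(n-1)+3$. Put $B_i=A_i-a_i$. A point of $\mathcal B$ is a commuting triple if and only if
\[
e=(\xi_2B_3-\xi_3B_2,\ \xi_3B_1-\xi_1B_3,\ \xi_1B_2-\xi_2B_1)
\]
vanishes. Since the $B_i$ commute on all of $\mathcal B$, the section $e$ lies in the kernel of
\[
\partial:\mathcal O_{\mathcal B}^{3(n-1)}\to\mathcal O_{\mathcal B}^{n-1},\qquad(e_1,e_2,e_3)\mapsto e_1B_1+e_2B_2+e_3B_3.
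\]

At $T$, the cokernel of $\partial$ is dual to $\bigcap_i\ker B_i=\soc(M/L)$. So there is a constant projection $\pi:k^{n-1}\to k^{n-1-s'}$ such that $\pi\partial$ is surjective near $T$. There, $e$ is a section of the vector bundle $\ker(\pi\partial)$ of rank $2(n-1)+s'$. By Krull's theorem, the zero locus of $e$ has an irreducible component $\mathcal N$ through $T$ with
\[
\dim\mathcal N\geq\dim\mathcal B-2(n-1)-s'=n^2+n+1-s'.
\]

Consider the conjugation map $\GL_n\times\mathcal N\to C_n$. Its image is irreducible and contains $T$, so it lies in $W$. A point of the fibre over $T$ is determined by an element of $\GL_n$ that maps $L$ into $\soc M$. This fibre therefore has dimension at most $n^2-n+s$, and
\[
\dim W\geq n^2+\dim\mathcal N-(n^2-n+s)\geq n^2+2n+1-s-s'.
\]
The claim follows from $\dim W_0=\dim W-3$ and $s+s'=\beta+2$.
\end{proof}

\section{Two smoothability theorems}\label{secsmooth}

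\subsection{Two generators over a plane}

\begin{thrm}[Thm.\ \ref{main1}(1)]\label{twogen}
Every module generated by two elements over $R$ is smoothable.
\end{thrm}

\begin{proof}
These modules form an open class closed under quotients. If the theorem fails, there is a critical component $W\subset C_n$ such that the module $M$ of a general point $(X,Y,Z)\in W_0$ is generated by two elements over $R$. Let $d$ be the socle sequence of $(X,Y)$. By Lemma \ref{cyclic}, $\dim M/\n M=2$ and $d_0\geq2$. The fibres and the image of the projection $q:(X,Y,Z)\mapsto(X,Y)$ on $W_0$ are estimated in turn.

\emph{The fibres.} The triples $(X,Y,Z')$ with $Z'\in\End_R(M)$ form an irreducible subset of $C_n$ through $(X,Y,Z)$, so they lie in $W$. Thus every $Z'$ has a single eigenvalue, and $\End_R(M)$ is local. Its image in $\End_k(M/\n M)$ is a local algebra of $2\times2$ matrices, so it has dimension at most $2$. An element of the kernel is determined by the images of two generators in $\n M$. Hence
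\[
\dim\End_R(M)\leq2+2(n-2)=2n-2.
\]
As $Z$ is nilpotent, the general fibre of $q$ has dimension at most $2n-3$.

\emph{The image.} The claim is that
\begin{equation}\label{image}
\dim q(W_0)\leq n^2-\beta-2.
\end{equation}
By Lemma \ref{pairs}, it is enough to have $\sigma(d)\geq\beta+2=2s+v-1$. Clearly $d_0\geq s$, and $d_0+d_1\geq s+sv$ by Lemma \ref{socle}.
\begin{itemize}
\item Let $d_0\geq3$. Then \eqref{sigma} gives $\sigma(d)\geq\max(2d_0,d_0+d_1)\geq\max(2s,s+sv)$. The first entry suffices if $v\leq1$. The second suffices if $v\geq1$, because $(s-1)(v-1)\geq0$.
\item Let $d_0=s=2$ and $v\geq2$. Then $d_1\geq2v$, and \eqref{sigma} gives $\sigma(d)\geq2v+1\geq v+3$.
\item In the remaining cases $d_0=2$ and $\beta\leq2$, since $v\leq 3$. So \eqref{image} holds if $\sigma(d)\geq4$. Otherwise $\sigma(d)=3$, and $d$ consists of $a\geq1$ twos followed by $b\geq1$ ones. The irreducible variety $N_d$ then contains the cyclic module $R/(xy,x^{a+b},y^{a+1})$. Its non-cyclic locus thus has dimension at most $n^2-4$, and this locus contains the general point of $q(W_0)$.
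\end{itemize}
This proves \eqref{image}. Therefore $\dim W_0\leq n^2+2n-5-\beta$, contradicting Proposition \ref{lower}.
\end{proof}

\subsection{Commuting pairs in a centralizer}

The centralizer of a nilpotent matrix is described below by matrices of truncated polynomials, as in \cite{ns} and \cite{ss}. For $u=(y,z)$ and $u'=(y',z')$, write $u\wedge u'=yz'-zy'$.

\begin{lemma}\label{paths}
Consider a graph that is a disjoint union of paths, possibly of length zero. Attach to each vertex $a$ a variable $u_a\in(k[x]/x^N)^2$ and a number $\varepsilon_a\in\{0,1\}$. Attach to each edge $ab$ an integer $0\leq\ell_{ab}\leq N$. Then the equations
\[
u_a\equiv0\pmod{x^{\varepsilon_a}},\qquad u_a\wedge u_b\equiv0\pmod{x^{\ell_{ab}}}
\]
define a set of codimension at least $\sum_{ab}\ell_{ab}+\sum_a(2-\deg a)\varepsilon_a$.
\end{lemma}

\begin{proof}
Stratify by the orders of vanishing $o_a\in[\varepsilon_a,N]$ of the $u_a$, and choose the vectors one after another along each path. Divisibility by $x^{o_b}$ imposes $2o_b$ linear conditions on $u_b$. Given its predecessor $u_a$, the edge imposes $\max(0,\ell_{ab}-o_a-o_b)$ further ones. So the stratum has codimension at least $\sum\ell_{ab}+\sum(2-\deg a)o_a$. Now use $\deg a\leq2$.
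\end{proof}

Let $X$ be multiplication by $x$ on $\bigoplus_{i=1}^mk[x]/(x^{\lambda_i})$, where $\lambda_1\geq\dots\geq\lambda_m\geq1$ and $\sum\lambda_i=n$. Its centralizer $\z$ has dimension $\sum(2i-1)\lambda_i$. With $c_{ij}=\max(0,\lambda_i-\lambda_j)$, two elements of $\z$ can be written as
\[
Y=(x^{c_{ij}}y_{ij}),\qquad Z=(x^{c_{ij}}z_{ij}),
\]
where $u_{ij}=(y_{ij},z_{ij})$ is defined modulo $x^{\min(\lambda_i,\lambda_j)}$. They commute if and only if, for all $i,l$,
\begin{equation}\label{comm}
\sum_jx^{c_{ij}+c_{jl}-c_{il}}\,u_{ij}\wedge u_{jl}\equiv0\pmod{x^{\min(\lambda_i,\lambda_l)}}.
\end{equation}
The exponent $c_{ij}+c_{jl}-c_{il}$ is non-negative, and it is zero when $j$ lies weakly between $i$ and $l$.

\begin{lemma}\label{centralizer}
Let $V\subset\z^2$ be a closed set of commuting pairs on which all $u_{ii}(0)$ vanish. Put $\varepsilon_{ij}=1$ if $u_{ij}(0)$ vanishes on $V$, and $\varepsilon_{ij}=0$ otherwise.
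\begin{enumerate}
\item If $m=4$, then $\dim V-\dim\z\leq2n-2-(\lambda_1+\lambda_2-\lambda_4)-\Theta$, where
\[
\Theta=(\varepsilon_{13}+2\varepsilon_{14}+2\varepsilon_{24})+(\varepsilon_{21}+\varepsilon_{31}+\varepsilon_{32}+2\varepsilon_{41}+2\varepsilon_{42}).
\]
\item If $m=3$ and all $\varepsilon_{ij}=1$, then $\dim V-\dim\z\leq2n-8-\lambda_1-\lambda_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lift all $u_{ij}$ to $(k[x]/x^{\lambda_1})^2$, which does not change codimensions. Replace the diagonal variables by $u_{11}$ and $\delta_i=u_{ii}-u_{i+1,i+1}$. Give weight $-1$ to the coefficients of $u_{13},u_{31}$, weight $-2$ to those of $u_{14},u_{41},u_{24},u_{42}$, and weight $0$ to all others.

A homogeneous ideal and its ideal of top weight parts have the same codimension. So the codimension of $V$ is at least that of the zero set of the top weight parts of any homogeneous equations satisfied on $V$.

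Take the linear equations $u_{ij}(0)=0$ that hold on $V$, written in the new variables, and nine of the congruences \eqref{comm}. The six with $|i-l|=1$ have top weight parts $\pm\delta_{\min(i,l)}\wedge u_{il}$. Those with $(i,l)=(1,3),(1,4),(4,1)$ have top weight parts
\[
u_{12}\wedge u_{23},\qquad u_{13}\wedge u_{34},\qquad u_{43}\wedge u_{31}.
\]
These nine products are the edges of the two paths
\[
(u_{21},\delta_1,u_{12},u_{23},\delta_2,u_{32})\qquad\text{and}\qquad(u_{13},u_{34},\delta_3,u_{43},u_{31}).
\]
The vertices $u_{11},u_{14},u_{41},u_{24},u_{42}$ are isolated. By Lemma \ref{paths}, the codimension of $V$ in $\z^2$ is at least $2\lambda_2+3\lambda_3+4\lambda_4+2+\Theta$. Subtracting this from $\dim\z=\lambda_1+3\lambda_2+5\lambda_3+7\lambda_4$ gives the claim.

(2) Only the first path is present, and $u_{11},u_{13},u_{31}$ are isolated. The codimension is at least $2\lambda_2+3\lambda_3+8$, while $\dim\z=\lambda_1+3\lambda_2+5\lambda_3$.
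\end{proof}

\subsection{Four generators over a line}

\begin{thrm}[Thm.\ \ref{main1}(2)]\label{fourreg}
Every module on which $x$ acts by a $4$-regular matrix is smoothable.
\end{thrm}

\begin{proof}
These are the modules generated by four elements over $k[x]$. They form an open class closed under quotients and duals. Suppose that the theorem fails, and take a critical component $W\subset C_n$ through a counterexample of minimal length. Then $n\geq11$ by Theorem \ref{small}. After replacing $W$ by its transpose if necessary, the general module $M$ of $W_0$ satisfies $s\leq\dim M/\m M$.

Let $\lambda$ be the Jordan type of the first matrix at a general point of $W_0$. It has $m\leq4$ parts. Clearly $s\leq m$, and $sv\leq m$ by Lemma \ref{socle}. Hence
\begin{equation}\label{beta}
\beta\leq4\ \text{ if }s\leq3,\qquad\beta\leq6\ \text{ if }s=4.
\end{equation}
Fix $X$ of type $\lambda$. Let $V\subset\z^2$ be an irreducible component of maximal dimension of the fibre of $W_0$ over $X$. It is stable under $\GL_2$ acting on $(Y,Z)$, so it contains $0$. The conjugacy class of $X$ has dimension $n^2-\dim\z$, and Proposition \ref{lower} gives
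\begin{equation}\label{Vlower}
\dim V-\dim\z\geq2n-4-\beta.
\end{equation}

\emph{Constant terms.} Let $(Y,Z)\in V$. As $W_0$ is $\GL_3$-stable, the line $X+tY$ lies in the closure of the conjugacy class of $X$. So $Y$ is tangent to that class, that is, $Y\in[\mathfrak{gl}_n,X]$. Thus $\tr(Y\varphi)=0$ for all $\varphi\in\z$. If $\lambda_i=\lambda_j$, let $\varphi$ map the $i$-th Jordan block identically onto the $j$-th. This gives $\lambda_iy_{ij}(0)=0$. The same holds for $Z$, so
\[
u_{ij}(0)=0\quad\text{whenever }\lambda_i=\lambda_j.
\]
Consequently, $Y$ acts on $\ker X$ by the strictly upper triangular part $Y^+$ of the matrix $(y_{ij}(0))$. It acts on the cokernel of $X$ by the strictly lower triangular part $Y^-$.

By Theorem \ref{twogen}, neither $M$ nor its dual is generated by two elements over $R$. These are closed conditions, so they hold on all of $W_0$. Therefore $m\geq3$, and on $V$ both $Y^+$ and $Y^-$ have rank at most $m-3$.

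If $m=3$, all constant terms vanish, and Lemma \ref{centralizer}(2) contradicts \eqref{beta} and \eqref{Vlower}. So let $m=4$, and put $h=\lambda_1+\lambda_2-\lambda_4$. If $s=4$, then also $\dim M/\m M=4$, and again all constant terms vanish. Lemma \ref{centralizer}(1) with $\Theta=12$ then contradicts \eqref{Vlower}. It remains to treat $s\leq3$, where it suffices to prove
\begin{equation}\label{goal}
\dim V-\dim\z\leq2n-9.
\end{equation}

\emph{The case $m=4$, $s\leq3$.} The support of a matrix of rank one is a product of a set of rows and a set of columns. Since $V$ is irreducible and $\GL_2$-stable, there is an $a\in\{1,2,3\}$ such that $Y^+$ and $Z^+$ are supported on $\{(i,j):i\leq a<j\}$ throughout $V$. Likewise, there is a $b\in\{1,2,3\}$ such that $Y^-$ and $Z^-$ are supported on $\{(i,j):j\leq b<i\}$. Non-zero entries only join blocks of different sizes, so $a,b\neq2$ can be arranged if $\lambda_2=\lambda_3$.

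For $a=1,2,3$, the first bracket in $\Theta$ is at least $2,0,1$, respectively. For $b=1,2,3$, the second is at least $3,1,3$.
\begin{itemize}
\item Let $\lambda_2=\lambda_3$. Then $\Theta\geq4$ and $h\geq\lambda_1\geq3$, so Lemma \ref{centralizer}(1) gives \eqref{goal}.
\item Let $\lambda_2>\lambda_3$. Then $n\geq11$ forces $\lambda_1\geq4$, so $h\geq5$. Unless $a=b=2$, one has $\Theta\geq2$, and \eqref{goal} follows again.
\item Let $\lambda_2>\lambda_3$ and $a=b=2$. Each of $(Y^+,Z^+)$ and $(Y^-,Z^-)$ is a pair of $2\times2$ matrices spanning only singular matrices. Such a pair has a common kernel vector or maps into a common line, so these pairs form a set of dimension $5$. The constant term map on $V$ thus has an image of dimension at most $10$. Its fibre over $0$ is non-empty and satisfies Lemma \ref{centralizer}(1) with $\Theta=12$. Hence $\dim V-\dim\z\leq10+(2n-14-h)\leq2n-9$.
\end{itemize}
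So \eqref{goal} holds in every case, which is the required contradiction.
\end{proof}

\section{Application to Hilbert schemes of points}\label{sechilb}

\subsection{Double points}

\begin{cor}[Thm.\ \ref{main2}]\label{doublesmooth}
Let $\Gamma$ be a finite subscheme of a smooth threefold whose ideal contains, at each point of $\Gamma$, an element of order at most $2$. Then $\Gamma$ is smoothable.
\end{cor}

\begin{proof}
Smoothability inside a smooth variety does not depend on the embedding and can be checked on connected components \cite{bj}. So let $\Gamma\subset\A^3$ be supported at the origin. After a linear change of coordinates, its local ideal contains an $f$ such that $f(0,0,z)$ has order at most $2$. By Nakayama's lemma, $1$ and $z$ generate $\mathcal O_\Gamma$ over $R$. Apply Theorem \ref{twogen}.
\end{proof}

\begin{thrm}[Thm.\ \ref{main3}]\label{surfaces}
Let $S$ be an integral quasi-projective surface whose complete local rings at closed points have the form $k[[x,y,z]]/(f)$ with $\ord f\leq2$. Then $\Hilb^n(S)$ is irreducible of dimension $2n$.
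\end{thrm}

\begin{proof}
Let $\Gamma\subset S$ have length $j$ and be supported at one point. The given presentation embeds $\Gamma$ in $\A^3$. The complete local ring of $\Hilb^j(\A^3)$ at $\Gamma$ has dimension at least $3j$ by Corollary \ref{doublesmooth}. That of $\Hilb^j(S)$ is its quotient by $j$ equations, which express the vanishing of $f$ in the universal algebra. It therefore has dimension at least $2j$.

Local dimensions add over the points of the support. So $\Hilb^n(S)$ has dimension at least $2n$ at every point, and all its components have dimension at least $2n$.

Next, fix a singular point of $S$. By Weierstrass preparation, its complete local ring is free over $k[[x,y]]$ with basis $1,z$ in suitable coordinates. Its ideals of colength $j$ form a closed subset of the scheme in Theorem \ref{quot} with $r=2$. This subset is proper, because a proper submodule containing $1$ is not an ideal. Hence it has dimension at most $2j-2$.

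The singular locus of $S$ has dimension at most $1$. So the subschemes of length $j$ supported at a single singular point form a family of dimension at most $2j-1$. For smooth points the corresponding dimension is $j+1$, by Theorem \ref{quot} with $r=1$. This is less than $2j$ unless $j=1$.

It follows that outside the locus of $n$ distinct smooth points, $\Hilb^n(S)$ has dimension less than $2n$. That locus is therefore dense, and it is irreducible of dimension $2n$.
\end{proof}

A normal surface singularity of multiplicity two is a hypersurface singularity. Thus Theorem \ref{surfaces} covers all normal quasi-projective surfaces with only double points.

\subsection{Triple points}

Sharpness follows from a parameter count in the manner of Iarrobino \cite{iarrobino84}, carried out here with unequal weights.

\begin{prop}\label{triple}
There is a non-smoothable subscheme of $\A^3$ of length $489$, supported at the origin, whose ideal contains an element of order $3$ and whose ring is generated by $1,z,z^2$ over $R$. Moreover, $\Hilb^{489}(S)$ is reducible for the normal surface $S=\{z^3=x^9+y^9\}$.
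\end{prop}

\begin{proof}
Grade $F=R\oplus Rz\oplus Rz^2$ by $\deg x=\deg y=1$ and $\deg z=3$. Then
\[
\dim F_{<9}=72,\qquad\dim F_{<19}=417,\qquad\dim F_{19}=51.
\]
For an $R$-submodule $K\subset F$ such that $F/K$ has finite length and is supported at the origin, put $\mu(K)=\dim K/\n K$. Since $K$ has rank $3$ and projective dimension at most $1$, and $\Tor_1^R(K,k)\cong\Tor_2^R(F/K,k)$,
\[
\mu(K)=3+\dim(0:_{F/K}\n).
\]

Start with $K_0=F_{\geq19}$. Choose $K_0\supset K_1\supset K_2\supset K_3$ with successive quotients of dimensions $36,24,12$, subject to
\[
\n K_i\subset K_{i+1},\qquad K_{i+1}+F_{\geq19+i}=K_i.
\]
At each step, the choices form an open subset of a Grassmannian of quotients of $K_i/\n K_i$. For $i\geq1$, the image of $F_{\geq19+i}$ in $K_i/\n K_i$ is $\n K_{i-1}/\n K_i$. Its dimension is $\mu(K_i)+\dim(K_{i-1}/K_i)-\mu(K_{i-1})$.
\begin{itemize}
\item There are $36\cdot15$ parameters for $K_1$. For general $K_1$, the socle of $F/K_1$ is $K_0/K_1$, so $\mu(K_1)=39$. Indeed, this is an open condition. It holds when $K_1/F_{\geq20}$ is spanned by $15$ monomials, no two of which are of the form $xw,yw$.
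\item For such a $K_1$, the image of $F_{\geq20}$ has dimension $39+36-51=24$. So $K_2$ exists and depends on $24\cdot15$ parameters.
\item Now $\mu(K_2)\geq27$, and the image of $F_{\geq21}$ has dimension at least $27+24-39=12$. So $K_3$ exists and depends on at least $12\cdot15$ parameters.
\end{itemize}
The module $K=K_3$ determines $K_1$ and $K_2$. This gives a family of dimension at least $1080$ of $R$-submodules $F_{\geq22}\subset K\subset F_{\geq19}$ of colength $417+72=489$.

For $f\in F_{\geq9}$, identify $F$ with $k[x,y,z]/(z^3-f)$. Multiplication by $z$ maps $F_{\geq19}$ into $F_{\geq22}$, so each $K$ is an ideal of this ring. Its preimage $I\subset k[x,y,z]$ has colength $489$ and contains $z^3-f$, which has order $3$.

The ideal $I$ determines $K=I\cap F$. It also determines the class of $f$ in $F_{\geq9}/K$, a space of dimension $489-72=417$. These ideals therefore form a family of dimension at least
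\[
1080+417=1497>3\cdot489,
\]
so they are not all smoothable.

For the fixed choice $f=x^9+y^9$, the modules $K$ give a subset of $\Hilb^{489}(S)$ of dimension at least $1080>2\cdot489$. It cannot lie in the closure of the reduced subschemes.
\end{proof}

\end{document}
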